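# On Interference Networks with Random Coefficients: Half the Cake in Every Topology

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how much a linear interference network can lose because its coefficients are random instead of designed. The topology, the number of hops and the message sets are arbitrary, and the nodes may use any code.

For wireless networks we show that generic constant gains asymptotically achieve at least half of every rate tuple that any other gains on the same links achieve. The competing gains may be zero, and they may be matrices of any size, with rates counted per antenna. This holds for Gaussian networks at high SNR, and over large finite fields against all gains of the same characteristic. The $K/2$ theorem of Cadambe and Jafar is therefore one instance of a law that holds in all networks. As a consequence, multiplying all antenna numbers by $M$ multiplies the degrees-of-freedom region of any network by a factor between $M/2$ and $2M$.

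For wired networks whose interior nodes perform random linear network coding, we show that precoding-based network alignment asymptotically achieves a fraction $1/(L+1)$ of the rates of the best linear network code of the same vector length. Here $L$ is the coding depth, and the number of flows and their min-cuts are arbitrary. The constants $1/2$ and $1/(L+1)$ are best possible.

## I. Introduction

When all destinations want all messages, the coefficients of a linear network need not be designed. Random linear network coding (RLNC) attains the min-cut bound in wired networks [1], [2], and random relay mappings come close to it in wireless networks [3].

When destinations want different messages, random coefficients create interference. Its cost is known for the fully connected $K$-user interference channel. Cadambe and Jafar [4] showed that each user keeps half of its interference-free degrees of freedom (DoF), and Motahari et al. [5] extended this to almost all constant gains.

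For several flows over several hops, the DoF are known for particular families. These include the $2\times2\times2$ network [6], layered two-unicast networks [7] and fully connected $K\times K\times K$ networks [8]. For general topologies, Kannan and Viswanath [9] place routing on top of one-hop alignment and come within a logarithmic factor of the cut-set bound in bidirectional networks. To go beyond routing, the receivers must compute prescribed linear functions of the transmitted data. Exact computation rates are known for small networks [10], [11].

Hong and Caire [12] and Krishnamurthy and Jafar [13] proposed studying such questions over finite fields. One of their motivations is precoding-based network alignment (PBNA) [14], [15]. In PBNA the interior nodes of a wired network perform RLNC, and all designed operations take place at the sources, at the destinations and possibly at a few key relays. The results of [12]–[15] concern two or three sources.

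These problems raise a common question: *in an arbitrary network, what fraction of the best designed performance survives when the coefficients are random?* We find the exact worst-case fraction. The proof does not need to know either capacity region, because the random network reproduces the designed one symbol by symbol.

### A. Contributions

1. **Wireless networks.** Generic gains asymptotically achieve half of the capacity region obtained with any other gains, scalar or matrix-valued. We prove this over $\mathbb F_{p^m}$ as either $p$ or $m$ grows (Theorems 1 and 2). We also prove it for the DoF and generalized DoF of Gaussian networks (Theorem 5). Cycles, feedback, multicast messages and nonlinear codes are allowed. In particular, removing interfering links or optimizing all gains can at most double the DoF region.
2. **PBNA.** If a path between two designed nodes crosses at most $L$ randomly coding nodes, the loss is asymptotically at most a factor $L+1$ (Corollary 1). This factor is attained for every $L$ (Theorem 3).
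3. **Wireless versus wired.** The linear capacity region of a generic finite-field wireless network equals, asymptotically within a factor two, that of the wired network on the same graph (Corollary 2).
4. **Antenna scaling.** Wang, Gou and Jafar [16] conjectured that DoF are proportional to the number of antennas, and this has been verified for particular families [17]. We prove it within a factor two for all networks (Corollary 3).

Several ingredients come from earlier work.

- Signal sets built from monomials in the gains are due to [4], [5]. A version for arbitrary finite fields appears in [18].
- Making one generic channel behave like another is the idea behind aligned network diagonalization [8].
- Combining channel realizations to obtain a designed one is the idea behind ergodic alignment [19]. Interpolating along a random curve is familiar from random self-reduction [20].
- Running many copies of a code over an emulated channel follows [21], and simulating noise by rejection sampling follows [22].
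- It is a standard fact that any family of matrices is a corner of a commuting family of twice the size. Our factor two parallels the inequality between commutative and noncommutative rank [23].

The new step is to make such a commuting family look generic, so that a fixed generic channel can reproduce it at almost no further cost.

Section II gives the algebraic construction and Section III the models. Section IV treats finite fields, Section V wired networks, and Section VI Gaussian networks. Section VII lists the limitations of the results. Logarithms are to base two.

## II. Commutative Representation of a Linear Medium

**Definition 1.** A *medium* is a finite directed acyclic graph, with parallel edges allowed. Vertices without incoming edges are *inputs* and the others are *mixers*. Let $U$ be a vector space, and let $G=(G_e)$ assign a linear map $U\to U$ to each edge. Signals $x_u\in U$ applied at the inputs determine the signals
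$$
y_u=x_u\quad(u\text{ an input}),\qquad y_v=\sum_{e=(v',v)}G_e\,y_{v'}\quad(v\text{ a mixer}).\tag{1}
$$
The *level* $\ell(v)$ is the number of edges on a longest path ending at $v$. The *depth* $L\ge1$ is the largest level. We write $N$ for the number of inputs and $d$ for the number of edges. We write $\Delta$ for the largest number of paths that start at inputs and end at the same vertex. ◊

Attach an indeterminate $t_e$ to each edge. Let $f_{vu}(t)$ be the sum, over all paths from $u$ to $v$, of the product of the $t_e$ along the path. Distinct paths give distinct monomials, so $f_{vu}$ is nonzero in every characteristic whenever a path exists. If the $G_e$ commute, then
$$
y_v=\sum_u f_{vu}(G)\,x_u .
$$

For an edge $e=(v',v)$ put $\omega_e=\ell(v)-\ell(v')\ge1$. The next lemma places designed coefficients $G$ inside a perturbation of given scalars $h$.

**Lemma 1.** Let $U$ be a vector space over a field $\mathbb F$, and let $h\in\mathbb F^d$. On the space $U[\lambda]$ of polynomials with coefficients in $U$, define
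$$
T_e=h_eI+\lambda^{\omega_e}G_e.\tag{2}
$$

(a) Apply constant inputs $x_u\in U$ to the medium with coefficients $T$. The signal at $v$ has degree at most $\ell(v)$. Its coefficient of $\lambda^{\ell(v)}$ is the signal at $v$ under the coefficients $G$.

(b) Suppose that $L=1$ or that the $G_e$ commute. Then the $T_e$ commute on $V=U[\lambda]/\lambda^{L+1}U[\lambda]$. Moreover, $P(T)$ is invertible on $V$ for every $P\in\mathbb F[t]$ with $P(h)\ne0$.

*Proof.* (a) The claim holds at the inputs. Let $e=(v',v)$ and assume the claim at $v'$. The term $h_ey_{v'}$ has degree less than $\ell(v)$. The term $\lambda^{\omega_e}G_ey_{v'}$ has degree at most $\ell(v)$, and its coefficient of $\lambda^{\ell(v)}$ is $G_e$ applied to the coefficient of $\lambda^{\ell(v')}$ in $y_{v'}$. Summing over $e$ gives (1).

(b) The commutator of $T_e$ and $T_{e'}$ is $\lambda^{\omega_e+\omega_{e'}}(G_eG_{e'}-G_{e'}G_e)$. It vanishes on $V$ under either hypothesis. The operator $P(T)-P(h)I$ maps $\lambda^iV$ into $\lambda^{i+1}V$, so it is nilpotent. ∎

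**Example 1 (alignment by differentiation).** For $L=1$ the construction has an explicit form. Suppose that the signals are polynomials in $U[t]$ and that edge $e$ multiplies by $t_e$. Put
$$
D=\sum_eG_e\frac{\partial}{\partial t_e}.
$$
The product rule gives $D(t_eX)-t_e\,DX=G_eX$, whether or not the $G_e$ commute.

Let each input $u$ send a polynomial $X_u$ and then $DX_u$. Mixer $v$ receives $Y_v=\sum t_eX_u$ and then $Y_v'=\sum t_e\,DX_u$, where the sums run over the edges $e=(u,v)$. It follows that
$$
DY_v-Y_v'=\sum_{e=(u,v)}G_eX_u.\tag{3}
$$
If $X_u$ has degree less than $k$ in each variable, so does $DX_u$. Reading (3) coefficient by coefficient then gives $k^d$ uses of the medium with coefficients $G$. ◊

## III. System Models

### A. Networks and Codes

A *network* consists of a medium, a finite set of nodes, and independent uniform messages $W_i\in\mathcal W_i$, $i=1,\dots,K$. Each input is controlled by one node, and each node observes the signals at some vertices. Each message is known to some nodes and wanted by some nodes.

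In every channel use, a node chooses its inputs as an arbitrary function of its messages and its past observations. A node may both observe and transmit. Multihop and cyclic networks are therefore included, although the medium itself is acyclic. The coefficients are known to all nodes, and they are constant unless we say otherwise.

The capacity region $\mathcal C$ is the closure of the set of rate tuples achievable with vanishing average error probability. For coefficients $G$ acting on a finite space $U\neq0$, we put
$$
\mathcal D(G)=\mathcal C(G)/\log|U|.
$$

We use three models.

1. **Wireless networks over $\mathbb F_{p^m}$.** Inputs are transmit antennas and mixers are receive antennas. Relays are nodes, so $L=1$ *regardless of the number of hops*.
2. **Wired networks with RLNC.** The medium is the randomly coding part of the network, and $L$ is arbitrary. See Section V.
3. **Gaussian networks.** These are wireless networks over $\mathbb C$ with noise and power constraints. See Section VI.

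### B. Reproducing One Channel by Another

Consider channels $\mathsf A$ and $\mathsf B$ with the same nodes and messages. We say that $n_B$ uses of $\mathsf B$ *reproduce* $n_A$ uses of $\mathsf A$ if the following is possible. Each node is given its inputs for $n_A$ parallel uses of $\mathsf A$. It operates $\mathsf B$ for $n_B$ uses, and then computes what it would have observed on $\mathsf A$.

**Lemma 2.**

(a) If $n_B$ uses of $\mathsf B$ reproduce $n_A$ uses of $\mathsf A$, then $n_A\mathcal C(\mathsf A)\subseteq n_B\mathcal C(\mathsf B)$.

(b) Suppose that a scheme of length $n$ carries $s$ independent copies of all messages, and that each copy is decoded correctly everywhere with probability at least $1-\delta$. The scheme may use randomness shared by all nodes. On a Gaussian channel, assume that its inputs always meet the power constraint. Then the following rates are achievable:
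$$
R_i=\frac sn\big[(1-\delta)\log|\mathcal W_i|-1\big]^+ .
$$

*Proof.* (a) Run $n_A$ copies of a code for $\mathsf A$ in lockstep. That is, reproduce step $\tau$ of all copies before starting step $\tau+1$. This respects causality, and the error probability grows by at most the fixed factor $n_A$.

(b) Fix the shared randomness so that the error probability, averaged over the copies, is at most $\delta$. Repeating the scheme gives a memoryless channel from blocks of messages to their estimates. By independence of the copies and Fano's inequality, each node that wants $W_i$ obtains mutual information at least $nR_i$ about its block. Independent random outer codes achieve these rates, with the other messages treated as noise. ∎

## IV. Multi-Flow Networks over $\mathbb F_{p^m}$

For integers $k\ge1$ and $B\ge2$, define two finite subsets of $\mathbb Z[t]$.

- $\mathcal A$ consists of the polynomials of degree less than $k$ in each variable, with coefficients in $\{0,\dots,B-1\}$.
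- $\mathcal B$ consists of the polynomials of degree at most $k$ in each variable, with coefficients of absolute value at most $\Delta(B-1)$.

A path uses each edge at most once. Hence, for every vertex $v$,
$$
\mathcal A-\mathcal A\subseteq\mathcal B,\qquad \sum_uf_{vu}\cdot(\mathcal A-\mathcal A)\subseteq\mathcal B.\tag{4}
$$
Let $\mathcal A_p$ and $\mathcal B_p$ be the reductions of these sets modulo $p$. We take $B=2^k$ unless stated otherwise, and we put
$$
\eta_k=\Big(1+\frac1k\Big)^d\Big(1+\frac{\log 2\Delta}{k}\Big)-1 .
$$
Then $\eta_k\to0$ as $k\to\infty$. We have $|\mathcal A_p|=\min(B,p)^{k^d}$ and $|\mathcal B_p|\le\min(2\Delta B,p)^{(k+1)^d}$. These counts, and the corresponding ones over $\mathbb Z$, give
$$
\log|\mathcal B_p|\le(1+\eta_k)\log|\mathcal A_p|,\qquad \log|\mathcal B|\le(1+\eta_k)\log|\mathcal A|.\tag{5}
$$

Our central result compares one choice of coefficients with all others.

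**Theorem 1.** Consider any network of depth $L$. Let $h\in\mathbb F_{p^m}^d$ satisfy the *feasibility condition*
$$
P(h)\ne0\quad\text{for every nonzero }P\in\mathcal B_p.\tag{6}
$$
Let $G$ be any family of linear maps on a finite $\mathbb F_p$-vector space $U$. If $L\ge2$, assume that the $G_e$ commute. Then
$$
\mathcal D(G)\subseteq(L+1)(1+N\eta_k)\,\mathcal D(h).
$$

*Proof.* The proof is given in Section IV-B. ∎

Scalars from any finite field of characteristic $p$ commute, so they are admissible for every $L$. For wireless networks, all matrices of all sizes over such fields are admissible. Condition (6) does not depend on $G$.

**Theorem 2.** Draw the $h_e$ independently and uniformly from the nonzero elements of $\mathbb F_{p^m}$, and fix $\epsilon>0$. With probability tending to one as either $p$ or $m$ tends to infinity,
$$
\mathcal D(G)\subseteq(L+1+\epsilon)\,\mathcal D(h)
$$
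holds simultaneously for all $G$ admitted by Theorem 1.

*Proof.* Fix $k$ with $(L+1)N\eta_k\le\epsilon$. Polynomials in $\mathcal B_p$ have total degree at most $dk$. By the Schwartz–Zippel lemma and a union bound, (6) fails with probability at most
$$
\frac{dk\,(2^{k+1}\Delta)^{(k+1)^d}}{p^m-1}.\tag{7}
$$
The numerator depends on neither $p$ nor $m$. ∎

The factor $L+1$ cannot be reduced.

**Theorem 3.** For every $L$ there is a network of depth $L$ with $L+1$ unicast flows and the following properties. Some coefficients in $\{0,1\}$ achieve the normalized rates $(1,\dots,1)$. Every choice of invertible coefficients has normalized sum-capacity at most $1$.

*Proof.* Source $i$ controls $x_i$ and destination $i$ observes $y_i$, where
$$
y_1=x_1,\qquad y_i=c_ix_i+c_i'y_{i-1}\quad(2\le i\le L+1).
$$
The choice $c_i=1$, $c_i'=0$ gives every flow rate one.

Now let the coefficients be invertible, and consider codes of length $n$ with vanishing error probability. The pair $(W_i,y_i^n)$ determines $y_{i-1}^n$. The chain rule, applied from $i=L+1$ downward, and Fano's inequality give
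$$
H(W_1,\dots,W_{L+1}\mid y_{L+1}^n)\le\sum_iH(W_i\mid y_i^n)=o(n).
$$
Since $H(y_{L+1}^n)\le n\log|U|$, the normalized sum-rate is at most one. ∎

### A. Comparison with Symbol Extension

With time-varying coefficients, a small field suffices against scalar competitors. For $L=1$ the following argument is ergodic pairing, as in [19].

**Theorem 4.** Let $q>L$. Suppose that in each channel use the coefficients are drawn afresh, independently and uniformly from $\mathbb F_q$, and are revealed to all nodes before transmission. Then the capacity region contains $\mathcal C(g)/(L+1)$ for every $g\in\mathbb F_q^d$.

*Proof.* Choose distinct $\lambda_0,\dots,\lambda_L\in\mathbb F_q$. Label $s=q^dn$ parallel uses of the $g$-channel by pairs $(h,i)$, with $h\in\mathbb F_q^d$ and $1\le i\le n$.

Use $L+1$ phases of $\lceil(1+\epsilon)s\rceil$ slots each. In phase $j$, send the inputs labelled $(h,i)$ in the $i$-th slot whose coefficients equal $(h_e+\lambda_j^{\omega_e}g_e)_e$. As $n\to\infty$, all labels are served in all phases with probability tending to one.

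For each label, an observer of $v$ then has $L+1$ values of the polynomial in Lemma 1(a). It interpolates and reads the coefficient of $\lambda^{\ell(v)}$. Run $s$ copies of a code for $g$ in lockstep, apply Lemma 2(b), and let $\epsilon\to0$. ∎

### B. Proof of Theorem 1: Achievable Scheme

The scheme passes through the *polynomial channel* $\mathsf P_p$. Its inputs are $X_u\in\mathcal A_p$, and its signal at $v$ is
$$
Y_v=\sum_uf_{vu}X_u\in\mathbb F_p[t].
$$
Put $a=\log|\mathcal A_p|$ and $b=\log|\mathcal B_p|$.

**Lemma 3.** Let $T$ be a commuting family on a finite $\mathbb F_p$-vector space $V$. Suppose that $P(T)$ is invertible for every nonzero $P\in\mathcal B_p$. Then
$$
\frac1b\,\mathcal C(\mathsf P_p)\subseteq\mathcal D(T)\subseteq\frac{1+N\eta_k}{b}\,\mathcal C(\mathsf P_p).
$$

*Proof.*

*1) Choice of the precoder.* For an integer $r$, put $s=\lceil rb/\log|V|\rceil$. Draw $\theta_1,\dots,\theta_r$ independently and uniformly from $V^s$, on which $T$ acts componentwise. For $\mathbf P=(P_1,\dots,P_r)\in\mathbb F_p[t]^r$, define
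$$
\varphi(\mathbf P)=\sum_{j=1}^rP_j(T)\theta_j.\tag{8}
$$
This map is additive and satisfies $\varphi(t_e\mathbf P)=T_e\varphi(\mathbf P)$.

If $\mathbf P\in\mathcal B_p^r$ is nonzero, some $P_j(T)$ is invertible, so $\varphi(\mathbf P)$ is uniform on $V^s$. There are fewer than $2^{rb}\le|V|^s$ such $\mathbf P$. We can therefore fix the $\theta_j$ so that $\varphi$ vanishes on none of them.

*2) Running the polynomial channel over $T$.* Given $\mathbf X_u\in\mathcal A_p^r$, input $u$ sends $\varphi(\mathbf X_u)$ over $s$ uses. The signal at $v$ is
$$
\sum_uf_{vu}(T)\varphi(\mathbf X_u)=\varphi(\mathbf Y_v).
$$
By (4), two possible values of $\mathbf Y_v$ differ by an element of $\mathcal B_p^r$. Hence this signal determines $\mathbf Y_v$. Lemma 2(a) gives $r\,\mathcal C(\mathsf P_p)\subseteq s\,\mathcal C(T)$. Letting $r\to\infty$ proves the first inclusion.

*3) Running $T$ over the polynomial channel.* By (4), the set $\varphi(\mathcal A_p^r)$ has $2^{ra}$ elements. A given point of $V^s$ is missed by $J$ independent uniform translates of this set with probability at most $\exp(-J2^{ra}/|V|^s)$. This is less than $|V|^{-s}$ once $J>2^{-ra}|V|^s\ln(|V|^s)$. Hence there is a set $S\subseteq V^s$ with
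$$
\varphi(\mathcal A_p^r)+S=V^s,\qquad \log|S|\le r(b-a)+O(\log r)\le r\eta_ka+o(r).
$$

Write each input block as $x_u=\varphi(\mathbf X_u)+\sigma_u$, with $\mathbf X_u\in\mathcal A_p^r$ and $\sigma_u\in S$. The signal to be reproduced at $v$ is
$$
\varphi(\mathbf Y_v)+\sum_uf_{vu}(T)\sigma_u .
$$
Sending the $\mathbf X_u$ simultaneously takes $r$ uses of $\mathsf P_p$ and delivers $\mathbf Y_v$.

Next, the inputs take turns sending $\sigma_u$ while the others send zero. Each turn takes $\lceil\log|S|/a\rceil$ uses. Since $\mathbb F_p[t]$ has no zero divisors, an observer of $v$ learns $\sigma_u$ whenever $f_{vu}\ne0$. These are the only $\sigma_u$ it needs.

Lemma 2(a) now gives $s\,\mathcal C(T)\subseteq r(1+N\eta_k+o(1))\,\mathcal C(\mathsf P_p)$. Letting $r\to\infty$ proves the second inclusion. ∎

To prove Theorem 1, let $\tilde U=\mathbb F_{p^m}\otimes_{\mathbb F_p}U$. As an $\mathbb F_p$-space this is $U^m$, and $G$ acts on it componentwise. Define $T$ by (2) on $V=\tilde U[\lambda]/\lambda^{L+1}\tilde U[\lambda]$.

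By Lemma 1(a), one use of $T$ reproduces $m$ uses of $G$. Since $\log|V|=(L+1)m\log|U|$, we obtain
$$
\mathcal D(G)\subseteq(L+1)\,\mathcal D(T).
$$
By (6) and Lemma 1(b), Lemma 3 applies both to $T$ and to $h$. Therefore
$$
\mathcal D(T)\subseteq\frac{1+N\eta_k}{b}\,\mathcal C(\mathsf P_p)\subseteq(1+N\eta_k)\,\mathcal D(h).
$$
The two displays together prove the theorem. ∎

## V. Multi-Flow Multihop Wired Networks

### A. Precoding-Based Network Alignment

Consider an acyclic wired network with unit-capacity links. Call the sources, the destinations and any chosen key relays *designed nodes*. Every other node copies its input if it has one incoming link, and performs RLNC if it has several.

This is a network in the sense of Section III, whose nodes are the designed nodes. Links leaving designed nodes are inputs, and links leaving randomly coding nodes are mixers. The depth $L$ is the largest number of randomly coding nodes on a path with no designed node in its interior.

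**Corollary 1.** Fix $M\ge1$ and $\epsilon>0$. Let the randomly coding nodes use $M\times M$ matrices with independent uniform nonzero entries from $\mathbb F_{p^m}$. With probability tending to one as either $p$ or $m$ tends to infinity, the following holds.

Suppose that some linear network code with $M\times M$ matrices over a finite field of characteristic $p$ achieves the rate tuple $R$, in units of link capacity. Then $R/(L+1+\epsilon)$ is achievable by operations at the designed nodes alone. The constant $L+1$ is best possible.

*Proof.* Split each link into $M$ scalar links. Each coding matrix becomes $M^2$ scalar coefficients, and the depth does not change. Theorem 2 applies to the resulting medium. The network of Theorem 3 is a wired chain of $L$ coding nodes, which shows that the constant is optimal. ∎

The corollary makes no assumption on the number of flows, their min-cuts, or the algebraic relations among the transfer functions. Fractional routing with rational flow values is a linear code for a suitable $M$, so it is covered.

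### B. The Wired Counterpart of a Wireless Network

Now take a wireless network, so that $L=1$. Its *wired counterpart* has the same graph, but the code designer chooses $U$ and the maps $G_e$. For an acyclic network, this is the usual vector linear network coding problem in which every antenna is a link of unit capacity.

Let $\mathcal L_p$ be the closure of the set of normalized rates achieved in the counterpart by $\mathbb F_p$-linear codes. Let $\mathcal D_{\rm lin}(h)$ be the corresponding region for the wireless network with gains $h$.

**Corollary 2.** Fix $p$ and $\epsilon>0$, and draw $h$ as in Theorem 2. With probability tending to one as $m\to\infty$,
$$
\frac1{2+\epsilon}\,\mathcal L_p\subseteq\mathcal D_{\rm lin}(h)\subseteq\mathcal L_p .
$$

*Proof.* The second inclusion holds because $G=h$ is one possible design.

For the first, take $2^k\ge p$. Then $\mathcal A_p$ and $\mathcal B_p$ are vector spaces, and $b=(k+1)^d\log p$. By Example 1, $2\dim U$ uses of $\mathsf P_p$ reproduce $k^d$ uses of $G$. When (6) holds, step 2 of Lemma 3 runs $\mathsf P_p$ over $h$. Both steps are linear, and together they lose a factor $2(1+1/k)^d$. Take $k$ large and use (7). ∎

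## VI. Application to Gaussian Networks

Consider a wireless network in which each link $e$ has a strength $\alpha_e\in\{1,\dots,\Lambda\}$. Put $Q=\sqrt{\mathsf{SNR}}$. If every antenna is replaced by $M$ antennas, the channel is
$$
y_v=\sum_{e=(u,v)}Q^{\alpha_e}G_ex_u+z_v,\qquad G_e\in\mathbb C^{M\times M}.\tag{9}
$$
The noises $z_v\sim\mathcal{CN}(0,I)$ are independent across receivers and time. Each antenna has average power at most one. Nodes observe only the $y_v$.

The choice $\alpha_e\equiv1$ gives the DoF. Other choices give, up to normalization, the generalized DoF for arbitrary positive rational link strengths.

For fixed scalar gains $h$, let $\mathcal G(h)$ be the closure of the set of limits of $R/\log\mathsf{SNR}$ as $\mathsf{SNR}\to\infty$, where $R$ is achievable at each SNR.

Let $\mathcal G_M^*$ be the set of all such limits for (9) along any sequence of SNRs tending to infinity. In this definition the matrices $G_e$ may be chosen anew at each SNR, provided that they stay bounded.

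**Theorem 5.** Let the gains $h_e$ be algebraically independent over $\mathbb Q$, as they are for almost every $h$. Then for every network and every $M\ge1$,
$$
\mathcal G_M^*\subseteq2M\,\mathcal G(h).
$$

*Proof.* The proof is given in Sections VI-A to VI-C. ∎

The constant is optimal for every $M$. In the fully connected interference channel with $K\ge2$ users, setting the cross gains to zero gives $KM$ sum-DoF. Generic scalar gains give at most $K/2$ [4].

**Corollary 3.** Take any network with any antenna numbers. Let $\mathcal G^{(M)}$ be its DoF region after all antenna numbers are multiplied by $M$. For almost all gains and all $M,M'$,
$$
\frac1M\,\mathcal G^{(M)}\subseteq\frac2{M'}\,\mathcal G^{(M')}.
$$
In particular, $\frac M2\,\mathcal G^{(1)}\subseteq\mathcal G^{(M)}\subseteq2M\,\mathcal G^{(1)}$.

*Proof.* Apply Theorem 5 to the network scaled by $M'$. Put the $M\times M$ gain of the link $(u,v)$ between copy $i$ of $u$ and copy $i$ of $v$, and put zero between different copies. This gives $M'$ parallel copies of the network scaled by $M$. Hence $M'\mathcal G^{(M)}\subseteq2M\,\mathcal G^{(M')}$. ∎

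### A. Constellations

From now on, $a=\log|\mathcal A|$ and $b=\log|\mathcal B|$ refer to the integer sets.

**Lemma 4.** Let $T$ be a commuting family of $\nu\times\nu$ complex matrices. Suppose that $\|P(T)\|\le\mu$ and $\|P(T)^{-1}\|\le\mu$ for all nonzero $P\in\mathcal B$. Put
$$
r=\Big\lfloor\frac{2\nu}{b}\,(\log Q-3\log\log Q)\Big\rfloor,\qquad\text{so that}\quad \frac{rb}{\log\mathsf{SNR}}\to\nu .
$$
For large $Q$, there are $\theta_j\in\mathbb C^\nu$ such that the map (8) has the following properties.

(i) Every nonzero $\mathbf P\in\mathcal B^r$ satisfies $(\log Q)/Q\le\|\varphi(\mathbf P)\|\le1$.

(ii) There is a set $S\subset\mathbb C^\nu$ with $\log|S|\le r(b-a)+o(r)$ such that every $\xi$ in the unit ball can be written as
$$
\xi=\varphi(\mathbf X)+\sigma+\xi'/Q,\qquad \mathbf X\in\mathcal A^r,\quad\sigma\in S,\quad\|\xi'\|\le1.
$$

The threshold on $Q$ and the $o(r)$ term depend on $T$ only through $\nu$ and $\mu$.

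*Proof.* Draw the $\theta_j$ independently and uniformly from the ball of radius $1/(r\mu)$. This gives the upper bound in (i).

Suppose that $P_j\ne0$. Given the other $\theta$'s, the lower bound can fail only when $\theta_j$ lies in a ball of radius $\mu(\log Q)/Q$. By a union bound, the probability that (i) fails is at most
$$
2^{rb}\Big(\frac{r\mu^2\log Q}{Q}\Big)^{2\nu}\le\Big(\frac{r\mu^2}{(\log Q)^2}\Big)^{2\nu}\to0 .
$$

For (ii), take a $1/(2Q)$-net of the unit ball with at most $(5Q)^{2\nu}$ points. For a net point $\zeta$, consider the open balls of radius $1/(2Q)$ centred at $\zeta-\varphi(\mathbf X)$, for $\mathbf X\in\mathcal A^r$. By (i) and (4), they are disjoint and lie in the ball of radius $3$.

A uniform point of the ball of radius $3$ falls in one of them with probability $\beta=2^{ra}(6Q)^{-2\nu}$. Hence $\lfloor2\nu\beta^{-1}\ln(5Q)\rfloor+1$ independent points serve all net points with positive probability. Take such points as $S$. Since $2\nu\log Q=rb+o(r)$, the size of $S$ is as claimed. ∎

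### B. Running a Polynomial Channel over the Generic Network

Let $\mathsf P$ be the noiseless channel in which input $u$ sends $\Lambda$ layers $X_{u,0},\dots,X_{u,\Lambda-1}\in\mathcal A$, and $v$ receives
$$
Y_{v,j}=\sum_{e=(u,v):\ \alpha_e\ge j}t_eX_{u,\alpha_e-j}\in\mathbb Z[t],\qquad j=1,\dots,\Lambda .
$$
We show that, for any $k$ and $B$,
$$
\frac1b\,\mathcal C(\mathsf P)\subseteq\mathcal G(h).\tag{10}
$$

Lemma 4 applies with $\nu=1$ and $T=h$, because $\mathcal B$ is finite and none of its nonzero elements vanishes at $h$. For $r$ parallel uses of $\mathsf P$, input $u$ transmits
$$
x_u=\tfrac12\sum_{i=0}^{\Lambda-1}Q^{-i}\varphi(\mathbf X_{u,i}).
$$
For $Q\ge2$ we have $|x_u|\le1$. The received signal satisfies
$$
2y_v=\sum_{j=1}^\Lambda Q^j\varphi(\mathbf Y_{v,j})+w_v+2z_v,\qquad|w_v|\le2\sum_e|h_e| .
$$

Consider two possible output tuples, and let $j$ be the largest index at which they differ. Their differences lie in $\mathcal B^r$. By Lemma 4(i), the corresponding values of the sum are at distance at least
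$$
Q^{j-1}\log Q-\sum_{1\le i<j}Q^i\ \ge\ Q^{j-1}(\log Q-2).
$$
Nearest-point decoding therefore recovers the outputs of all $r$ uses, with error probability tending to zero as $Q\to\infty$.

Fix a code for $\mathsf P$ with error probability at most $\delta$, and run $r$ copies in lockstep. For large $Q$, each copy fails with probability at most $2\delta$. Apply Lemma 2(b), divide by $\log\mathsf{SNR}$, and let $Q\to\infty$. Taking longer codes with $\delta\to0$ proves (10).

### C. Running the Designed Network over the Polynomial Channel

Take $B=2^k$, and suppose that $\|G_e\|\le\gamma$ for all $e$. On $\mathbb C^{2M}$, the family (2) is
$$
T_e=\begin{pmatrix}h_eI&0\\G_e&h_eI\end{pmatrix},\qquad\text{with}\qquad P(T)=\begin{pmatrix}P(h)I&0\\\sum_e\frac{\partial P}{\partial t_e}(h)\,G_e&P(h)I\end{pmatrix}.
$$
Lemma 4 applies with $\nu=2M$ and a constant $\mu$ that depends on $G$ only through $\gamma$. Let $\Pi$ be the projection onto the last $M$ coordinates, so that $\Pi T_e(x,0)=G_ex$. We reproduce the law of (9) exactly, including the noise.

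*1) Encoding at the transmitters.* Write $x_u=x_u^\circ+x_u'$, where $x_u^\circ$ is a nearest point of the lattice $M^{-1}\mathbb Z[\sqrt{-1}]^M$. Then $\|x_u'\|\le1$. Start from $\xi_{u,0}=(x_u',0)$ and apply Lemma 4(ii) repeatedly:
$$
\xi_{u,i}=\varphi(\mathbf X_{u,i})+\sigma_{u,i}+\xi_{u,i+1}/Q,\qquad i=0,\dots,\Lambda-1 .
$$
For $e=(u,v)$, put $\rho_e=\Pi T_e\xi_{u,\alpha_e}$. This vector is known at $u$, and $\|\rho_e\|\le\gamma+|h_e|$.

Split the noise as $z_v=\sum_{e=(u,v)}z_e$, with independent $z_e\sim\mathcal{CN}(0,I/\Delta_v)$, where $\Delta_v$ is the in-degree of $v$. Since $T_e\varphi(\mathbf X)=\varphi(t_e\mathbf X)$, equation (9) becomes
$$
y_v=\sum_{j=1}^\Lambda Q^j\,\Pi\varphi(\mathbf Y_{v,j})+\sum_{e=(u,v)}\Big[Q^{\alpha_e}G_ex_u^\circ+\sum_{i<\alpha_e}Q^{\alpha_e-i}\,\Pi T_e\sigma_{u,i}+(\rho_e+z_e)\Big].\tag{11}
$$
The first sum is delivered by $r$ uses of $\mathsf P$. The remaining terms will be sent as side information.

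*2) Simulating the noise.* The vectors $\rho_e$ are bounded and $1\le\Delta_v\le\Delta$. Hence the density of $\mathcal{CN}(\rho_e,I/\Delta_v)$ is at most $c$ times the density of $\mathcal{CN}(0,2I)$, for a constant $c$ independent of $Q$.

For each link and each channel use, let the nodes share a fresh independent sequence of $\mathcal{CN}(0,2I)$ samples. The transmitter accepts each sample with probability equal to the ratio of the two densities divided by $c$. It records the index $J_e$ of the first accepted sample.

Given the inputs and the past, the accepted samples are independent and have exactly the laws of the $\rho_e+z_e$. The index $J_e$ is geometric with mean $c$, so its entropy is bounded by a constant.

*3) Side information and decoding.* The side information of input $u$ consists of $x_u^\circ$, the $\sigma_{u,i}$, and the indices $J_e$ of its outgoing links. Comparison with the lattice distribution proportional to $2^{-\|x\|^2}$ gives
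$$
H(x_u^\circ)\le O(1)+\mathbb E\|x_u^\circ\|^2\le O(1)+2\,\mathbb E\|x_u\|^2 .
$$
At step $\tau$ of a code, the side information therefore has entropy at most
$$
H_{u,\tau}=\Lambda\log|S|+O(1)+2\,\mathbb E\|x_u(\tau)\|^2 .
$$

Take a code for (9) of length $n$ and error probability at most $\delta$. Run $s$ independent copies in lockstep. At each step the side information is i.i.d. across the copies. It can thus be compressed to $s(H_{u,\tau}+1)$ bits, with failure probability tending to zero as $s\to\infty$.

The inputs take turns sending these bits on layer $0$ of $\mathsf P$, at $a$ bits per use, while all other layers and inputs send zero. Every neighbour receives them because $\alpha_e\ge1$. Each receiver then computes (11).

The power constraint gives $\sum_\tau\mathbb E\|x_u(\tau)\|^2\le nM$. Lemma 4(ii) and (5) give $\log|S|\le r\eta_ka+o(r)$. The total number of uses of $\mathsf P$ is therefore at most
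$$
s\,n\,r\,\big(1+N\Lambda\eta_k+o(1)\big).
$$
Here $o(1)\to0$ as $Q\to\infty$, uniformly over the code and over all $G$ bounded by $\gamma$.

For large $s$, each copy fails with probability at most $2\delta$. Apply Lemma 2(b), and then let $n\to\infty$ and $\delta\to0$. This shows that the capacity region of (9) lies in $r(1+N\Lambda\eta_k+o(1))\,\mathcal C(\mathsf P)$. Since $rb/\log\mathsf{SNR}\to2M$, inclusion (10) gives
$$
\mathcal G_M^*\subseteq\frac{2M(1+N\Lambda\eta_k)}{b}\,\mathcal C(\mathsf P)\subseteq2M(1+N\Lambda\eta_k)\,\mathcal G(h).
$$
The region $\mathcal G(h)$ is closed, so letting $k\to\infty$ proves Theorem 5. ∎

### D. Finite-Field Network Codes over the Air

Codes designed over a finite field also transfer to Gaussian networks. The additional loss vanishes as the characteristic grows.

**Corollary 4.** Let $\alpha_e\equiv1$, and let $h$ be as in Theorem 5. For every family $G$ of linear maps on a finite $\mathbb F_p$-vector space $U$,
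$$
\mathcal D(G)\subseteq2\Big(1+\frac{\log2\Delta}{\log p}\Big)\,\mathcal G(h).
$$

*Proof.* Take $B=p$ and $\Lambda=1$, and reduce the outputs of $\mathsf P$ modulo $p$. By Example 1, $2\dim U$ uses of $\mathsf P$ reproduce $k^d$ uses of $G$. Apply (10) with $b\le(k+1)^d\log(2\Delta p)$, and let $k\to\infty$. ∎

## VII. Concluding Remarks

In the worst case, random coefficients cost exactly a factor $L+1$, where $L$ is the number of random mixing stages between designed nodes. The size of the network, its number of flows and its demands do not enter this factor. Wireless networks whose relays are all designed nodes have $L=1$, so each of them keeps half of what the best gains would give.

The results have three limitations.

- They compare capacity regions without computing them.
- The schemes require global channel knowledge and very large fields, delays or SNRs. For example, the bound (7) is useful only when the number of bits per symbol is exponential in the number of edges.
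- The competing medium is linear, although the nodes may use nonlinear codes.

We have not determined the best constant in Corollary 3, where both networks are generic. We also do not know whether, for $L\ge2$, scalar RLNC comes within a factor depending only on $L$ of all vector linear codes.
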